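\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}

\begin{document}

\baselineskip=17pt

\title[A short proof of Hanson's estimate]{A short proof of Hanson's estimate for multidimensional sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hanson's lower bound for the $L^1$-norm of the exponential sum over a strongly $r$-dimensional set of integers. One interpolation identity reduces the inductive step to the inequality of McGehee, Pigno and Smith. The argument also removes the size hypothesis from Hanson's theorem and improves its constant by a factor of $(2^9\pi)^r$.
\end{abstract}
\maketitle

\section{Introduction}

To a finite set $A$ of integers one attaches the exponential sum\footnote{We write $e(z)=e^{2\pi iz}$ and $\|f\|_1=\int_0^1|f(t)|\,dt$. Logarithms are natural.}
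\[F(t)=\sum_{a\in A}e(at).\]
If $A$ is a long arithmetic progression then $\|F\|_1$ has order $\log|A|$, and Littlewood's problem \cite{HL} was to show that no set gives a smaller order. It was solved in 1981 by Konyagin \cite{Konyagin} and by McGehee, Pigno and Smith \cite{MPS}. The inequality of the latter authors, stated next, is the only result that our proof quotes.

\begin{Theorem}[McGehee--Pigno--Smith]\label{MPS}
There is an absolute constant $C_{MPS}>0$ such that, for all integers $a_1<\cdots<a_n$ and all $u_1,\ldots,u_n\in\CC$,
\[\int_0^1\Big|\sum_{j=1}^nu_je(a_jt)\Big|\,dt\geq C_{MPS}\sum_{j=1}^n\frac{|u_j|}{j}.\]
\end{Theorem}

The inverse problem asks which sets have $\|F\|_1=O(\log|A|)$; see Bloom and Green \cite{BG}, and the recent preprint of Alsalem \cite{Alsalem} announcing a solution. In this direction Petridis \cite{Petridis}, and then Hanson \cite{Hanson}, showed that the norm is much larger when $A$ resembles a set of higher dimension. This article is about the main theorem of \cite{Hanson}, for which we need Hanson's definition.

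A finite set $A\subseteq\ZZ$ with at least $n$ elements is called \emph{$n$-strongly $1$-dimensional}. For $r\geq2$, it is called \emph{$(\delta_1,\ldots,\delta_{r-1};n_1,\ldots,n_r)$-strongly $r$-dimensional} if
\begin{equation}\label{blocks}
A=\bigcup_{k\in I}(A_k+kD),
\end{equation}
where $d\geq0$ and $D>(2+\delta_1)d$ are integers,\footnote{These are $d_1$ and $d_2$ in \cite{Hanson}. Real values would give no further sets: $d$ may be rounded down, and the numbers $kD$ with $k\in I$ lie in the group $D\ZZ\cap\ZZ$, so are multiples of a single integer $D'\geq D$.} the set $I\subseteq\ZZ$ has at least $n_1$ elements, and every $A_k$ is a $(\delta_2,\ldots,\delta_{r-1};n_2,\ldots,n_r)$-strongly $(r-1)$-dimensional subset of $\{-d,\ldots,d\}$. Thus $A$ is made of blocks, possibly sparse and unrelated to one another, with gaps longer than $\delta_1d$ between them.

\begin{Theorem}\label{main}
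Let $\delta_1,\ldots,\delta_{r-1}>0$, and let $n_1,\ldots,n_r$ be any positive integers. Every $(\delta_1,\ldots,\delta_{r-1};n_1,\ldots,n_r)$-strongly $r$-dimensional set $A\subseteq\ZZ$ satisfies
\[\int_0^1\Big|\sum_{a\in A}e(at)\Big|\,dt\geq\frac{C_{MPS}^r\log(n_1)\cdots\log(n_r)}{\prod_{i=1}^{r-1}\big(2+\log(1+2/\delta_i)\big)}.\]
\end{Theorem}

This contains Theorem 1.4 of \cite{Hanson}, which has an extra factor $(2^9\pi)^{-r}$ on the right and assumes that $n_i\geq\pi^32^{21}C_{MPS}^3\prod_{j=i}^r(\log n_j)^3$ for every $i$.

Hanson's proof first widens the gaps by keeping only the blocks whose index lies in one residue class, the modulus being supplied by a combinatorial lemma. The exponential sums of the remaining blocks are approximated by step functions, and the errors are controlled by the inequalities of Bernstein and Koksma, with a separate case for blocks of large norm. The survey of Jaming and Saba \cite[Theorem 3.18]{JS} takes the same route for $r=2$. We replace all of these steps by an exact identity, Lemma \ref{identity}. Every block is kept and no error term arises, which is why no condition on the $n_i$ is needed.

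The identity compares a polynomial in one variable with a polynomial in two. Comparisons of this type go back to Meyer and D\'echamps; see Kazaniecki and Wojciechowski \cite{KW} and the references there. The lower bound in \cite[Lemma 3]{KW}, however, needs $D/d$ to be large compared with the diameter of $I$. The two-sided comparison of Burgin and Mao \cite[Section 2]{BM} likewise needs a separation that grows with the size of the set. Here any fixed ratio $D/d>2$ is enough.

\section*{Acknowledgements}

The tools below are borrowed. The kernel in Lemma \ref{kernel} is that of de la Vall\'ee Poussin. For fixed $t$, Lemma \ref{identity} is the classical reconstruction of a trigonometric polynomial from equally spaced samples, familiar from the Marcinkiewicz--Zygmund theory \cite[Chapter X]{Zygmund}. The inductive scheme is Hanson's. He too averages translates of $F$ against a kernel of this kind, estimated over three ranges, in order to select his residue class \cite[Lemmas 3.3--3.5]{Hanson}. What we add is the observation that such an average, with a free variable in the kernel, turns the problem directly into the lattice problem.

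\section{The model argument in $\ZZ^r$}

For motivation only, we recall how Theorems 1.2 and 1.3 of \cite{Hanson} treat lattice points. Grouping a finite subset of $\ZZ^r$ by first coordinate puts its exponential sum in the form $\sum_kf_k(x)e(kt)$, with $t\in[0,1]$ and $x\in[0,1]^{r-1}$. One fixes $x$, applies Theorem \ref{MPS} in $t$, and integrates over $x$. Each repetition gains a logarithm.

For a set of integers as in (\ref{blocks}), the sum is instead $\sum_kf_k(t)e(kDt)$, and the coefficients $f_k(t)$ move with $t$. Our task is to recover $\sum_kf_k(x)e(kDt)$ from it, with $x$ independent of $t$.

\section{Lemmata}

In this section and in Proposition \ref{step}, we fix $\delta>0$ and integers $d\geq0$ and $D>(2+\delta)d$. We first need a kernel that singles out each $l\in\{-d,\ldots,d\}$ from its residue class modulo $D$.

\begin{Lemma}\label{kernel}
There is a trigonometric polynomial $K(x)=\sum_nc_ne(nx)$ such that
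\begin{enumerate}
\item $c_n=1$ when $|n|\leq d$,
\item $c_n=0$ when $|n|\geq D-d$, and
\item $\|K\|_1\leq2+\log(1+2/\delta)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $M=D-2d$, so that $1\leq M\leq D$ and $M>\delta d$, and take
\[K(x)=\Big(\sum_{u=-d}^{D-d-1}e(ux)\Big)\Big(\frac1M\sum_{v=0}^{M-1}e(-vx)\Big).\]
Then $c_n$ is the proportion of $v\in\{0,\ldots,M-1\}$ for which $-d\leq n+v\leq D-d-1$. Every $v$ qualifies if $|n|\leq d$, and none does if $|n|\geq D-d$. This gives (1) and (2).

For $0<|x|\leq1/2$, each of the two geometric sums is bounded in modulus both by its number of terms and by $1/|\sin(\pi x)|\leq1/y$, where $y=2|x|$. Hence $|K(x)|\leq\min\{D,\,1/y,\,1/(My^2)\}$, and
\[\|K\|_1\leq\int_0^{1/D}D\,dy+\int_{1/D}^{1/M}\frac{dy}{y}+\int_{1/M}^\infty\frac{dy}{My^2}=2+\log\frac DM.\]
As $D/M=1+2d/M\leq1+2/\delta$, we obtain (3).
\end{proof}

This kernel separates the two variables.

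\begin{Lemma}\label{identity}
Let $I\subseteq\ZZ$ be finite, and let
\begin{equation}\label{form}
F(t)=\sum_{k\in I}f_k(t)e(kDt),\qquad f_k(t)=\sum_{|l|\leq d}a_{k,l}\,e(lt),\quad a_{k,l}\in\CC.
\end{equation}
With $K$ as in Lemma \ref{kernel}, we have for all real $x$ and $t$
\[\sum_{k\in I}f_k(x)e(kDt)=\frac1D\sum_{m=1}^DF\Big(t+\frac mD\Big)K\Big(x-t-\frac mD\Big).\]
\end{Lemma}

\begin{proof}
By linearity it is enough to treat $F(t)=e(lt)e(kDt)$ with $|l|\leq d$. The right side is then
\[\sum_nc_ne(nx)\,e\big((kD+l-n)t\big)\cdot\frac1D\sum_{m=1}^De\Big(\frac{(l-n)m}{D}\Big).\]
The average over $m$ is $1$ if $n\equiv l\pmod D$ and $0$ otherwise. Any such $n$ other than $l$ has $|n|\geq D-d$, and so $c_n=0$. Since $c_l=1$, what remains is $e(lx)e(kDt)$.
\end{proof}

\section{Strongly multidimensional sets in $\ZZ$}

The lattice argument now applies to integers. It gives a form of \cite[Proposition 4.1]{Hanson} with no residue class and no error term.

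\begin{Proposition}\label{step}
If $F$ is as in (\ref{form}) and $I=\{k_1<\cdots<k_J\}$, then
\[\|F\|_1\geq\frac{C_{MPS}}{2+\log(1+2/\delta)}\sum_{j=1}^J\frac{\|f_{k_j}\|_1}{j}.\]
\end{Proposition}

\begin{proof}
For each fixed $x$,
\[C_{MPS}\sum_{j=1}^J\frac{|f_{k_j}(x)|}{j}\leq\int_0^1\Big|\sum_{j=1}^Jf_{k_j}(x)e(k_jDt)\Big|\,dt\leq\int_0^1|F(t)|\,|K(x-t)|\,dt.\]
The first inequality is Theorem \ref{MPS} for the frequencies $k_1D<\cdots<k_JD$. The second follows from Lemma \ref{identity} and the triangle inequality, since by periodicity the $D$ terms give the same integral. Now integrate over $x\in[0,1]$. The right side becomes $\|F\|_1\|K\|_1$, and Lemma \ref{kernel}(3) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $r$. Since $\sum_{j\leq n}1/j\geq\log n$, the case $r=1$ follows from Theorem \ref{MPS} with every $u_j=1$.

For $r\geq2$, write $A$ as in (\ref{blocks}) and put $f_k(t)=\sum_{a\in A_k}e(at)$. The blocks $A_k+kD$ are disjoint because $D>2d$, so the exponential sum $F$ of $A$ is given by (\ref{form}). Proposition \ref{step}, with $\delta=\delta_1$ and $J\geq n_1$, shows that
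\[\|F\|_1\geq\frac{C_{MPS}\log(n_1)}{2+\log(1+2/\delta_1)}\,\min_{k\in I}\|f_k\|_1.\]
The inductive hypothesis, applied to each $A_k$, gives
\[\min_{k\in I}\|f_k\|_1\geq\frac{C_{MPS}^{r-1}\log(n_2)\cdots\log(n_r)}{\prod_{i=2}^{r-1}\big(2+\log(1+2/\delta_i)\big)},\]
and the two inequalities together prove the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alsalem} A. E. Alsalem, \emph{A proof of the inverse and strong Littlewood conjectures}, arXiv:2612.03970 (2026).

\bibitem{BG} T. F. Bloom and B. Green, \emph{Remarks on the inverse Littlewood conjecture}, arXiv:2602.16482 (2026).

\bibitem{BM} A. Burgin and J. Mao, \emph{Remarks on the geometry of sets in $\ZZ^d$ with small Fourier $L^1$ norm}, arXiv:2609.26619 (2026).

\bibitem{Hanson} B. Hanson, \emph{Littlewood's problem for sets with multidimensional structure}, Int. Math. Res. Not. IMRN (2021). Statements are numbered as in arXiv:2003.01561.

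\bibitem{HL} G. H. Hardy and J. E. Littlewood, \emph{A new proof of a theorem on rearrangements}, J. London Math. Soc. \textbf{23} (1948), 163--168.

\bibitem{JS} P. Jaming and C. Saba, \emph{From Ingham to Nazarov's inequality: a survey on some trigonometric inequalities}, arXiv:2311.17714 (2023).

\bibitem{KW} K. Kazaniecki and M. Wojciechowski, \emph{On the equivalence between the sets of the trigonometric polynomials}, arXiv:1502.05994 (2015).

\bibitem{Konyagin} S. V. Konyagin, \emph{On a problem of Littlewood}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{45} (1981), 243--265.

\bibitem{MPS} O. C. McGehee, L. Pigno and B. Smith, \emph{Hardy's inequality and the $L^1$ norm of exponential sums}, Ann. of Math. (2) \textbf{113} (1981), 613--618.

\bibitem{Petridis} G. Petridis, \emph{The $L^1$-norm of exponential sums in $\ZZ^d$}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013); arXiv:1110.2014.

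\bibitem{Zygmund} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
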